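\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Cf}{\mathfrak{C}}
\newcommand{\frm}{\mathrm{f}}
\newcommand{\trm}{\mathrm{t}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\per}{per}

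\title{Sharp rates of spectral convergence in large finite resonator arrays:
eigenvalue counting and the density of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the eigenvalue distribution of a finite array of coupled resonators approaches the density of states of the infinite periodic array. The model is the capacitance matrix of a chain, screen or crystal in three-dimensional space, with any number of resonators per cell. For chains, and for box-shaped screens and crystals of width $r$, the integrated densities of states differ by $O(1/r)$ uniformly in the frequency, including at band edges, van Hove singularities and band crossings. Only neighbourhoods of exactly flat bands have to be excluded, and there are no such bands when the cell contains one resonator. For discs and balls we obtain the same estimate with an extra factor $\log r$. For twice differentiable test functions the rate is $1/r$ for all these shapes, with no assumption on the bands. The rate $1/r$ cannot be improved for any resonator geometry.
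\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC2010):} 35P20, 47B35, 35J05, 15B05.

\section{Introduction}

Band diagrams are computed for infinite structures, while every sample is finite. To use the former as a prediction for the latter, one needs to know how many resonant frequencies the boundary of the sample can displace. The natural guess is a fixed number for each cell on the boundary. If the interactions have finite range and the sample is a box, this follows from a rank argument, since only the rows of the matrix near the boundary differ from those of a periodic matrix. If every resonator interacts with every other one, no such argument is available.

In this work we study the question for the capacitance matrix, which governs the subwavelength resonances of high-contrast resonators \cite{ADHfunctional}. For a $d$-dimensional lattice in $\R^3$, truncated to a ball of radius $r$, Ammari, Davies and Hiltunen \cite[Theorem 3.2]{ADH} proved that the finite density of states $D_\frm$ converges to the Floquet--Bloch density of states $D$ in the sense of distributions. Their theorem gives no rate. They observed numerically that, for a chain, histograms of the frequencies converge at a linear rate.

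Several estimates have been obtained since. For chains with one resonator per cell, Ammari, Barandun, Qiu and Uhlmann \cite{ABQU} found that the coefficients decay like $|m|^{-1}\log^{-2}|m|$ and derived a convergence rate for defect modes. They single out the rate for the essential spectrum as a harder problem. Ammari and Thalhammer \cite{AT} proved two-sided decay bounds for chains, screens and crystals of spheres. For crystals with one resonator per cell, where the decay is exponential, Ammari, Fu, Jing, Qiu and Uhlmann \cite{AFJQU} compared the finite matrix with the truncated infinite one in trace, with an error of surface order, also for random materials. A trace estimate controls averages over the frequency, but not the number of modes below a given frequency.

For Toeplitz matrices, a bounded error in that number is known in the banded case \cite{ZZTA}. Much finer results hold for smooth scalar symbols with one maximum and one minimum \cite{DIK}, and there is a general theory of uniform approximation for finite-range lattice operators \cite{SSV}. These results do not apply here. The finite capacitance matrix is neither banded nor Toeplitz. The symbol of the infinite structure is matrix-valued, and it is singular at the centre of the Brillouin zone for chains and screens.

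Let $\Nc_\frm$ and $\Nc$ be the distribution functions of $D_\frm$ and $D$. Suppose first that $D$ has no atoms, which is automatic with one resonator per cell. Our main result is that, for every chain and every box-shaped screen or crystal of width $r$,
\begin{equation}\label{eq:intro1}
\frac{c}{r}\leq\sup_{\omega\geq0}\bigl|\Nc_\frm(\omega)-\Nc(\omega)\bigr|\leq\frac{K}{r}.
\end{equation}
In particular, the linear rate observed in \cite{ADH} holds for any fixed choice of bins. For discs and balls we prove \eqref{eq:intro1} with the upper bound $K\log r/r$. If $D$ has atoms, the upper bounds hold on every closed set that avoids them. Without any assumption on $D$, and for discs and balls as well as boxes, we show that
\begin{equation}\label{eq:intro2}
\Bigl|\int F\,(D_\frm-D)\dx\omega\Bigr|\leq\frac{K\|F\|_{C^2}}{r},
\end{equation}
and that this order is attained by $F(\omega)=\omega^2$. Thus \eqref{eq:intro2} is the theorem of \cite{ADH} with its optimal rate.

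The proofs rest on the fact that the single layer potential of the finite array is exactly a Toeplitz matrix, with operator entries. For screens and crystals we split the effect of the boundary into a part of low rank and a rapidly decaying part, using far-field expansions as in the fast multipole method \cite{GR}. A Birman--Schwinger argument then shows that the decaying part moves few eigenvalues across any given level. For chains this would cost logarithmic factors. There we use that the symbol is affine in a logarithm, whose Toeplitz matrix commutes with the shift up to rank two. Low-rank approximation of matrices with such a displacement structure is a classical theme, see \cite{BT}.

Section \ref{sec:model} sets up the model, and Section \ref{sec:count} proves the upper bound in \eqref{eq:intro1}. Section \ref{sec:smooth} contains \eqref{eq:intro2} and the lower bounds. Consequences for individual frequencies are given in Section \ref{sec:pointwise}, and the cases left open are listed in Section \ref{sec:conclusion}. Two lemmas on the symbol are proved in Appendix \ref{app:symbol}.

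\section{Capacitance matrix model}\label{sec:model}

Let $\Lambda\subset\R^d\times\{0\}\subset\R^3$ be a lattice of dimension $d\in\{1,2,3\}$. We fix a basis and use it to identify $\Lambda$ with $\Z^d$ and the Brillouin zone $Y^*$ with $(\R/2\pi\Z)^d$. The measure $\dx\alpha$ on $Y^*$ has total mass one. We write $|m|$ and $|\alpha|$ for Euclidean lengths in $\R^3$, and $|m|_\infty$ for the maximum norm on $\Z^d$. The resonators of one cell are bounded domains $\Omega_1,\dots,\Omega_N$ of class $C^{1,s}$, with union $\Omega$. The closures of the sets $\Omega_i+m$, $m\in\Lambda$, are assumed to be pairwise disjoint.

A finite array consists of the cells in a finite set $I\subset\Lambda$. A \emph{box} is a product of $d$ integer intervals, of lengths $r_1,\dots,r_d$, and its \emph{width} is $r=\min_j r_j$. The \emph{ball} of width $r\geq2$ is $I_r=\{m\in\Lambda:|m|<r\}$. When $d=1$, balls are boxes. Constants denoted by $c$ or $K$, or implied by $\lesssim$, never depend on $I$ or on the frequency.

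We take $G(x)=1/(4\pi|x|)$, with the sign that makes capacitance matrices positive. Let $\Hc$ be the space $H^{-1/2}(\partial\Omega)$ and define operators $S^m$ on it by
\[
\langle S^m\varphi,\psi\rangle=\int_{\partial\Omega}\int_{\partial\Omega}G(x-y+m)\varphi(y)\overline{\psi(x)},\qquad m\in\Lambda.
\]
Here the inner product of $\Hc$ is the one for which $S^0$ is the identity. It is equivalent to the usual one \cite{McLean}. Let $Q:\Hc\to\Cb^N$ give the total charge on each resonator, and let it act cell by cell on sequences. The single layer potential of the finite array is $S_I=(S^{m-n})_{m,n\in I}$, and the \emph{finite capacitance matrix} is
\begin{equation}\label{eq:Cf}
C_\frm=QS_I^{-1}Q^*.
\end{equation}
Its entries are the charges induced when one resonator has potential one and the others are grounded.

For a function $a$ on $Y^*$ we put $a^m=\int a(\alpha)e^{\iu\alpha\cdot m}\dx\alpha$ and $T_I(a)=(a^{m-n})_{m,n\in I}$. The quasi-periodic single layer potential is $\hS^\alpha=\sum_m S^me^{-\iu\alpha\cdot m}$, for $\alpha\neq0$. Lattice sums of this kind are understood as limits, as $\eta\downarrow0$, of the sums with $e^{-\eta|x|}G(x)$ in place of $G(x)$. We set
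\[
\Phi(\alpha)=(\hS^\alpha)^{-1}Q^*,\qquad \hC^\alpha=Q\Phi(\alpha),\qquad \Cf=T_\Lambda(\hC),\qquad C_\trm=T_I(\hC).
\]
These last three are the quasi-periodic, infinite and truncated capacitance matrices. The eigenvalues of $C_\frm$ are denoted by $\omega_1^2\leq\dots\leq\omega_{N|I|}^2$, and those of $\hC^\alpha$ by $\widehat\omega_1(\alpha)^2\leq\dots\leq\widehat\omega_N(\alpha)^2$.

To describe the behaviour at $\alpha=0$, let $L(\alpha)=-\log|1-e^{\iu\alpha}|$ when $d=1$, and put
\[
(\tau,\sigma)=(\alpha L,1/L)\ \ (d=1),\qquad (\tau,\sigma)=(|\alpha|,|\alpha|)\ \ (d=2),\qquad (\tau,\sigma)=(0,|\alpha|^2)\ \ (d=3).
\]

\begin{lem}\label{lem:symbol}
\begin{itemize}
\item[(i)] The function $\hS^\alpha$ is integrable, is real-analytic for $\alpha\neq0$, and satisfies $S_I=T_I(\hS)$. There is $c>0$ such that $S_I\geq c$ and $\hS^\alpha\geq c$.
\item[(ii)] Near $\alpha=0$ we have $\|\hS^\alpha\|\lesssim1/\sigma$, and $(\hS^\alpha)^{-1}$ is a function of $(\alpha,\tau,\sigma)$ that is analytic at the origin. The matrix $\hC^\alpha$ is positive definite for $\alpha\neq0$, and its limit $\hC^0$ has a one-dimensional kernel.
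\item[(iii)] If $d=1$, then for every $k$ we can write $\hS=\Sigma_0+L\Sigma_1$, where $\Sigma_0$ is of class $C^k$ and $\Sigma_1$ is a trigonometric polynomial whose coefficients have finite rank. Both are Hermitian and have real Fourier coefficients.
\end{itemize}
\end{lem}

By (i) and (ii), all frequencies are bounded by a constant $\omega_*$. Separating even and odd powers of $|\alpha|$ in (ii), we also find that
\begin{equation}\label{eq:split}
\Phi=\Phi_0+h\Phi_1\qquad(d=2,3),
\end{equation}
with $\Phi_0,\Phi_1$ smooth on $Y^*$ and $h$ scalar. For $d=2$, $h$ equals $|\alpha|$ near $0$ and is smooth elsewhere. For $d=3$, $h=0$.

We call $\omega\geq0$ \emph{flat} if $\omega^2$ is an eigenvalue of $\hC^\alpha$ for every $\alpha$. If $\omega$ is not flat, then by analyticity $\hC^\alpha-\omega^2$ is invertible for almost every $\alpha$. By (ii), zero is not flat and there are at most $N-1$ flat frequencies. From now on we fix a closed set $J\subset[0,\infty)$ containing no flat frequency, on which constants may depend. We write
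\[
\lambda=\omega^2,\quad \omega\in J\cap[0,\omega_*],\qquad g_\lambda(\alpha)=\min\bigl\{1,\dist(\lambda,\spec\hC^\alpha)\bigr\}.
\]
The following lemma contains all that we need to know about the shape of the bands.

\begin{lem}\label{lem:dist}
Write $\alpha=(t,\alpha')$, where $t$ is any one of the coordinates. There are integers $p,k\geq1$ with the following property. For each $\lambda$ there is a function $\Xi(\alpha')\geq1$ with $\int\Xi\dx\alpha'\lesssim1$ and, for almost every $\alpha'$, a monic polynomial $\beta$ of degree $p$ with all its zeros on the unit circle, such that
\[
|\beta(e^{\iu t})|\lesssim\Xi(\alpha')^k\,g_\lambda(t,\alpha')\qquad\text{for all }t.
\]
For $d=1$ there is no variable $\alpha'$, and $\Xi=1$.
\end{lem}

\section{Eigenvalue counting and uniform convergence}\label{sec:count}

In this section we estimate the number of frequencies below a given level. We write $n_-(A)$ and $n_+(A)$ for the largest dimensions of subspaces on which a Hermitian operator $A$ is negative and positive definite. A Hermitian perturbation changes these numbers by at most its rank.

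\subsection{Density of states}

The finite and infinite densities of states are the probability measures
\[
D_\frm(\omega)=\frac1{N|I|}\sum_{j=1}^{N|I|}\delta(\omega-\omega_j),\qquad
D(\omega)=\frac1N\sum_{k=1}^N\int_{Y^*}\delta\bigl(\omega-\widehat\omega_k(\alpha)\bigr)\dx\alpha.
\]
The atoms of $D$ are exactly the flat frequencies. Let $\Nc_\frm(\omega)$ and $\Nc(\omega)$ be the masses that the two measures give to $[0,\omega]$. The quantity to be estimated is
\begin{equation}\label{eq:E}
E_I(\lambda)=N|I|\bigl(\Nc(\omega)-\Nc_\frm(\omega)\bigr)=n_+(C_\frm-\lambda)-|I|\int_{Y^*}n_+(\hC^\alpha-\lambda)\dx\alpha.
\end{equation}

\subsection{Screens and crystals}

Let $d\geq2$. For a box $B$ let $s(B)$ be $|B|$ divided by the width of $B$. For a finite set $I$, let $\per(I)$ be the minimum of $\sum_B s(B)$ over all partitions of $I$ into boxes, and fix a minimising partition. For a cell $m$ in the box $B$, let $\ell_j(m)\geq1$ be its distance to $\Lambda\setminus B$ along the $j$th axis, and let $\ell=\min_j\ell_j$.

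We compare $C_\frm$ with a matrix whose eigenvalues are known. Let $\kappa\in(0,2\pi)^d$ and let $a$ be a function on $Y^*\setminus\{0\}$. We define $a^\kappa$ as a direct sum over the boxes. On a box with sides $r_1,\dots,r_d$ it maps the plane wave $e^{\iu\alpha\cdot m}v$ to $e^{\iu\alpha\cdot m}a(\alpha)v$, for every $\alpha$ in the grid $\alpha_j\in(\kappa_j+2\pi\Z)/r_j$. In other words, it is convolution with $(a^m)$ under quasi-periodic boundary conditions. We write $S^\kappa$ and $C^\kappa$ when $a=\hS$ and $a=\hC$.

\begin{lem}\label{lem:compare}
Let $M\geq1$ be an integer, $w=\ell^{-M}$ and $V=w\Phi^\kappa$. Then
\[
C_\frm-C^\kappa=R+V^*ZV,
\]
where $R$ and $Z$ are Hermitian, $\rank R\lesssim\per(I)$ and $\|Z\|\lesssim1$. The constants depend on $M$ but not on $\kappa$.
\end{lem}

\begin{proof}
Put $\Delta=S_I-S^\kappa$ and let $m$ belong to the box $B$. If $n\notin B$, then $\Delta_{mn}=S^{m-y}$ with $y=n$. If $n\in B$, then $\Delta_{mn}$ is a sum of terms $S^{m-y}$ with unimodular coefficients, where $y\neq n$ runs over the periodic images of $n$. In both cases
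\begin{equation}\label{eq:far}
y\notin B,\qquad |m-y|_\infty\geq\max\{\ell(m),\ell(n)\}.
\end{equation}

We cut each layer $\{2^j\leq\ell<2^{j+1}\}$ of $B$ into patches, using a grid of cubes of side $\lceil2^{2j/3}\rceil$. A non-empty layer lies in $2d$ slabs of thickness at most $2^{j+1}$, whose other sides are at least $2^j$. It therefore has $O(s(B)2^{j-2jd/3})$ patches. As $d\geq2$, the total number of patches is $O(\per(I))$.

Fix a patch and a source cell $y$. The kernels of the operators $S^{m-y}$, for $m$ in the patch, are restrictions of $G(x-x')$, where $x$ lies on a resonator of the patch and $x'\in\partial\Omega+y$. We subtract the Taylor polynomial of degree $k-1$ in $x$, centred at a fixed point of the patch. By \eqref{eq:far}, the distance to the source is much larger than the diameter $O(\ell^{2/3})$ of the patch, unless $\ell(m)$ and $|m-y|$ are both bounded. For these exceptional pairs of patch and source we subtract nothing. The norm on $\Hc$ of an operator with a smooth kernel is controlled by the derivatives of order at most one in each variable. Since derivatives of $G$ of order $i$ are $O(|x|^{-1-i})$, the remainder always has norm
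\[
\lesssim\ell(m)^{2k/3}|m-y|^{-k-1}\lesssim w(m)w(n)|m-y|^{-5},
\]
where we chose $k=6M+12$ and used \eqref{eq:far}.

The subtracted terms form an operator whose range consists of potentials that are polynomials of degree less than $k$ on each patch. Its rank is $O(\per(I))$. The sum of $|m-y|^{-5}$ is bounded when either $m$ or $n$ is fixed. By Schur's test, and after taking Hermitian parts, we obtain
\[
\Delta=R_0+wZ_0w,\qquad \rank R_0\lesssim\per(I),\qquad\|Z_0\|\lesssim1.
\]
These bounds are uniform in the regularisation parameter $\eta$. The remainders converge absolutely as $\eta\downarrow0$, so the decomposition survives the limit. Finally, the resolvent identity gives
\[
C_\frm-C^\kappa=-(\Phi^\kappa)^*\bigl(\Delta-\Delta S_I^{-1}\Delta\bigr)\Phi^\kappa .
\]
The lemma follows with $Z=Z_0wS_I^{-1}wZ_0-Z_0$.
\end{proof}

The term $V^*ZV$ is neither small nor of low rank. We control it by a form of the Birman--Schwinger principle.

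\begin{lem}\label{lem:BS}
Let $A$ be an invertible Hermitian matrix and let $Z$ be Hermitian. Suppose that $\|Vu\|\leq\eps\|Au\|$ for all $u$ in a subspace of codimension $q$, where $\eps\|V\|\|Z\|<1$. Then $n_\pm(A+V^*ZV)\geq n_\pm(A)-q$.
\end{lem}

\begin{proof}
The operator $VA^{-1}$ has norm at most $\eps$ on a subspace of codimension $q$. Hence $VA^{-1}V^*$ has at most $q$ eigenvalues of modulus greater than $\eps\|V\|$. Let $P$ be the spectral projection for the rest of its spectrum and put $V_0=PV$. For $|t|\leq\|Z\|$ we have $\|tV_0A^{-1}V_0^*\|<1$. So $A+tV_0^*V_0$ is invertible for these $t$, and has the same inertia as $A$. It remains to note that $\pm V^*ZV\leq\|Z\|V^*V$ and that $V^*V-V_0^*V_0$ has rank at most $q$.
\end{proof}

\begin{prop}\label{prop:23}
If $d\geq2$, then $|E_I(\lambda)|\lesssim\per(I)$.
\end{prop}

\begin{proof}
Take $p$ and $k$ from Lemma \ref{lem:dist} and apply Lemma \ref{lem:compare} with $M=p+k+1$. The matrix $A=C^\kappa-\lambda$ is invertible for almost every $\kappa$, and $\|g_\lambda^\kappa u\|\leq\|Au\|$.

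The periodic extension of $\ell$ from a box is $1$-Lipschitz and at least $1$. The Fourier coefficients of $\Phi_0$ and $\Phi_1$ in \eqref{eq:split} decay rapidly, so the operators $w\Phi_i^\kappa w^{-1}$ are uniformly bounded. Therefore
\begin{equation}\label{eq:V}
\|Vu\|\lesssim\sum_{j=1}^d\bigl(\|\ell_j^{-M}u\|+\|\ell_j^{-M}h^\kappa u\|\bigr).
\end{equation}

Fix a box and a direction $j$, and take the discrete Fourier transform in the other directions. For each transverse grid point $\alpha'$ we get a sequence $v(0),\dots,v(r_j-1)$ in $\Cb^N$. Let $U$ be the quasi-periodic shift, and let $\beta$ and $\Xi$ be given by Lemma \ref{lem:dist}. Suppose that $v$ vanishes where $\ell_j\leq\ell_0$, for some $\ell_0\geq p$. We recover $v$ from $\beta(U)v$ by solving $p$ first-order recurrences with unimodular coefficients and zero initial values. Starting from the nearer end, this gives $|v(i)|\leq\ell_j(i)^p\|\beta(U)v\|$. Hence
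\[
\|\ell_j^{-M}v\|\lesssim\ell_0^{-k}\|\beta(U)v\|\lesssim(\Xi(\alpha')/\ell_0)^k\|g_\lambda^\kappa v\|.
\]
We choose $\ell_0=\lceil K\Xi(\alpha')\rceil$ with $K$ large. We impose the vanishing condition on both $u$ and $h^\kappa u$, for every box, every $j$ and every $\alpha'$. Since $h^\kappa$ is bounded and commutes with $g_\lambda^\kappa$, it follows from \eqref{eq:V} that $\|Vu\|\leq\eps\|Au\|$, with $\eps$ as small as Lemma \ref{lem:BS} requires. The number $q(\kappa)$ of conditions is at most a constant times the sum of all these $\Xi(\alpha')$. We conclude that
\[
n_\pm(C_\frm-\lambda)\geq n_\pm(C^\kappa-\lambda)-q(\kappa)-\rank R.
\]

We now average over $\kappa$. Each grid sweeps out the Brillouin zone once. Thus $n_\pm(C^\kappa-\lambda)$ has mean $|I|\int n_\pm(\hC^\alpha-\lambda)\dx\alpha$, and $q(\kappa)$ has mean $\lesssim\sum_B\sum_j|B|/r_j\lesssim\per(I)$. The two integrals add up to $N$, while $n_+(C_\frm-\lambda)+n_-(C_\frm-\lambda)\leq N|I|$. The two inequalities therefore bound $E_I(\lambda)$ from both sides.
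\end{proof}

\subsection{Chains}

Let $d=1$ and $I=\{0,\dots,n-1\}$, and write $T_n$ for $T_I$. The number of patches in Lemma \ref{lem:compare} is now unbounded, and we need a different argument. We begin with an elementary fact. For a real polynomial $q$, put $\tilde q=\sum_{j\geq1}|q^{(j)}|$.

\begin{lem}\label{lem:exp}
Given $\nu\geq1$ and $\eps>0$, there are $m\geq1$ and $c>0$ with the following property. Let $q_0,\dots,q_\nu$ be real polynomials of degree at most $\nu$, not all zero, and put
\[
f(t)=\sum_{k=0}^\nu e^{-2kt}q_k(t),\qquad f_*(t)=\sum_{k=0}^\nu e^{-2kt}\tilde q_k(t).
\]
Then $f_*\leq\eps|f|$ on the real line outside at most $m$ unit intervals. Each of these intervals contains points $t_1,\dots,t_m$ such that $|f(t)|\geq cf_*(t)\prod_i|t-t_i|$ on that interval.
\end{lem}

\begin{proof}
Let $\rho\geq2\nu$ and remove the points within distance $\rho$ of the real part of a root of some non-zero $q_k$. On the boundedly many remaining intervals we have $|q_k^{(j)}|\leq(\nu/\rho)^j|q_k|$. There, the logarithm of the ratio of the moduli of two non-zero terms of $f$ has derivative at least $1$ in modulus. So, after removing boundedly many intervals of bounded length, the largest term exceeds each other term by a factor $2\nu$. Then $f_*\leq4\nu(\nu+1)\rho^{-1}|f|$, and we take $\rho$ large.

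For the second claim, note that the functions $f$ form a finite-dimensional, translation-invariant space of entire functions. We may thus assume that the interval is $[0,1]$ and that $f$ lies on the unit sphere of this space, so that $f_*$ is bounded. The claim follows from the Weierstrass preparation theorem and compactness, with the $t_i$ the projections onto $[0,1]$ of the zeros of the Weierstrass polynomials.
\end{proof}

The next lemma is the core of the argument. Its constant does not depend on the size of the coefficients.

\begin{lem}\label{lem:pencil}
Let $a=A_0+LA_1$, where $A_0$ and $A_1$ are Hermitian matrix-valued trigonometric polynomials with real coefficients. Then
\begin{equation}\label{eq:pencil}
n_-(T_n(a))\geq n\int_{Y^*}n_-(a(\alpha))\dx\alpha-K,
\end{equation}
where $K$ depends only on the size of the matrices and on the degree. If $a$ is invertible almost everywhere, the reverse inequality holds with $+K$.
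\end{lem}

\begin{proof}
The last statement follows by applying \eqref{eq:pencil} to $-a$. In this proof, ``bounded'' means bounded in terms of the size and the degree. Let $U$ be the antiperiodic shift on $\Cb^n$. Its eigenvectors are the plane waves with $e^{\iu n\alpha}=-1$, and we call these $\alpha\in(-\pi,\pi]$ the grid. Put $T=T_n(L)$ and $x=|1-e^{\iu\alpha}|=e^{-L}$.

\emph{Step 1: reduction to scalars.} Since $T$ is Toeplitz, $UT-TU$ has rank at most two. Consider matrices over the ring $\R[z,z^{-1},y]$, with the involution $z\mapsto z^{-1}$, $y\mapsto y$. The substitution $(z,y)\mapsto(U,T)$, in any fixed order of the factors, respects products and adjoints up to errors of bounded rank. It maps $A_0+yA_1$ to $T_n(a)$, again up to bounded rank.

Symmetric Gaussian elimination, with denominators cleared, gives a matrix $P$ over this ring, of bounded degree and with $\det P\neq0$, such that $P^*(A_0+yA_1)P$ is diagonal. (If a non-zero block has only zeros on its diagonal and $a_{ij}\neq0$, the vector $e_i+a_{ij}^*e_j$ provides a pivot.) The function $L$ is analytic on $(0,2\pi)$ and is not algebraic over $\Cb(e^{\iu\alpha})$. So $P(e^{\iu\alpha},L(\alpha))$ is invertible almost everywhere.

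Each diagonal entry is fixed by the involution, and so has the form $\sum_{k\leq\nu}(2-z-z^{-1})^kq_k(y)$, with $\nu$ bounded and $\deg q_k\leq\nu$. Its value at $(e^{\iu\alpha},L(\alpha))$ is $f(L(\alpha))$, with $f$ as in Lemma \ref{lem:exp}. A congruence cannot increase $n_-$. It therefore suffices to show, for $f\neq0$, that
\begin{equation}\label{eq:scalar}
n_-\bigl(\mathcal Q(T)\bigr)\geq n\,\bigl|\{\alpha:f(L(\alpha))<0\}\bigr|-K,\qquad
\mathcal Q(T):=\sum_k(1-U^*)^kq_k(T)(1-U)^k .
\end{equation}

\emph{Step 2: a modification of bounded rank.} Let $H=T-L(U)$, where $L(U)$ is diagonal in the plane wave basis with entries $L(\alpha)$. We have $L^0=0$ and $L^j=\frac1{2|j|}=\frac12\int_0^1s^{|j|-1}\dx s$ for $j\neq0$, where $L^j$ denotes the Fourier coefficient. Summing over the antiperiodic images gives
\[
H_{jk}=\frac12\int_0^1\frac{s^js^{n-1-k}+s^{n-1-j}s^k}{1+s^n}\dx s .
\]
In the plane wave basis, with $\rho_s(\alpha)=(1-se^{-\iu\alpha})^{-1}$, this becomes
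\begin{equation}\label{eq:H}
H_{\alpha\alpha'}=-\frac1{2n}\int_0^1(1+s^n)\Bigl(e^{-\iu\alpha'}\rho_s(\alpha)\rho_s(\alpha')+e^{\iu\alpha}\overline{\rho_s(\alpha)\rho_s(\alpha')}\Bigr)\dx s .
\end{equation}
Since $|1-se^{-\iu\alpha}|^2=(1-s)^2+sx^2$, we have $|\rho_s|\leq2/x$ and $|\rho_s|\leq3/(x+1-s)$.

Apply Lemma \ref{lem:exp} with a small $\eps$, to be chosen in terms of $\nu$ alone. Consider the set of $\alpha$ for which $L(\alpha)$ lies in an exceptional interval. We split it into boundedly many disjoint arcs. Each arc lies on one side of $0$, is mapped by $L$ into one exceptional interval, and has length at most $\frac14\inf x$, the infimum being over the arc. In the closure of an arc, let $\theta_i$ be the point where $L$ is closest to $t_i$. Since $|L'|=\frac12|\cot(\alpha/2)|$, we have on the arc
\[
\bigl(|\alpha-\theta_i|/x(\theta_i)\bigr)^2\lesssim|L(\alpha)-L(\theta_i)|\leq|L(\alpha)-t_i| .
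\]
For an integer $\mu\geq1$, define $b(\alpha)=\prod_i\bigl(2|\alpha-\theta_i|/x(\theta_i)\bigr)^\mu$ on each arc, and $b=1$ elsewhere. Each factor in parentheses is at most $1/2$. Hence there is a bounded $\mu$ for which
\begin{equation}\label{eq:b}
0\leq b\leq1,\qquad b^2f_*(L)\leq\eps|f(L)|\qquad\text{for all }\alpha\neq0.
\end{equation}

On each arc, subtract from $\rho_s$ its Hermite interpolation polynomial in the variable $e^{-\iu\alpha}$, with nodes $\theta_i$ each repeated $\mu$ times. The remainder is
\[
\rho_s'(\alpha)=\rho_s(\alpha)\prod_i\bigl(s\,\rho_s(\theta_i)(e^{-\iu\alpha}-e^{-\iu\theta_i})\bigr)^\mu .
\]
Put $\rho_s'=\rho_s$ off the arcs, so that $|\rho_s'|\leq b|\rho_s|$ everywhere. Let $H'$ be the Hermitian matrix given by \eqref{eq:H} with $\rho_s'$ in place of $\rho_s$. The functions $\rho_s-\rho_s'$ lie in one space of bounded dimension, so $H-H'$ has bounded rank. With $x'=x(\alpha')$ and $\delta=|L(\alpha)-L(\alpha')|$, integration in $s$ gives
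\begin{equation}\label{eq:Hprime}
|H'_{\alpha\alpha'}|\leq K_0\,b(\alpha)b(\alpha')\frac{e^{-\delta/3}}{n\sqrt{xx'}},
\end{equation}
where $K_0$ is an absolute constant.

\emph{Step 3: conclusion.} In this step the implied constants depend only on $\nu$, and not on $\eps$. The matrix with entries $(1+\delta)^\nu e^{-\delta/3}/(n\sqrt{xx'})$ has norm $\lesssim1$. This follows from Schur's test with the vector $x^{-1/2}$, because $O(ne^{-t})$ grid points have $L\geq t$.

For a polynomial $q$ of degree at most $\nu$, the $(\alpha,\alpha')$ entry of $q(L(U)+H')-q(L(U))$ is
\[
\sum_{j=1}^\nu\ \sum_{\alpha_0=\alpha,\,\alpha_1,\dots,\,\alpha_j=\alpha'}q[L(\alpha_0),\dots,L(\alpha_j)]\,H'_{\alpha_0\alpha_1}\cdots H'_{\alpha_{j-1}\alpha_j},
\]
where the brackets denote divided differences. Each of these is an average of $q^{(j)}/j!$. Expanding $q^{(j)}$ about $L(\alpha)$ and about $L(\alpha')$, we see that its modulus is
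\[
\lesssim\tilde q(L(\alpha))^{1/2}\,\tilde q(L(\alpha'))^{1/2}\prod_{i=1}^j\bigl(1+|L(\alpha_i)-L(\alpha_{i-1})|\bigr)^\nu .
\]
Together with \eqref{eq:Hprime}, this shows that $q(L(U)+H')-q(L(U))\lesssim b^2\tilde q(L)$ in the sense of forms, the right-hand side being a diagonal matrix. We conjugate by $(1-U)^k$, sum over $k$ and use \eqref{eq:b}, to find
\[
\mathcal Q(L(U)+H')\leq f(L)+K_\nu b^2f_*(L)\leq f(L)+K_\nu\eps|f(L)| .
\]
Choose $\eps=1/(2K_\nu)$. The left-hand side is then negative definite on the span of the plane waves with $f(L(\alpha))<0$, and it differs from $\mathcal Q(T)$ by a matrix of bounded rank. By Rolle's theorem, $f$ has at most $(\nu+1)^2$ real zeros. The number of these plane waves is therefore $n|\{f(L)<0\}|$, up to a bounded error. This proves \eqref{eq:scalar}.
\end{proof}

\begin{prop}\label{prop:1}
If $d=1$ and $I$ is an interval, then $|E_I(\lambda)|\lesssim1$.
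\end{prop}

\begin{proof}
Since $E_I(0)=0$, we assume that $\lambda>0$. Put $W(\alpha)=\hS^\alpha-\lambda^{-1}Q^*Q$. The operators $S_I^{-1/2}Q^*QS_I^{-1/2}$ and $C_\frm$ have the same non-zero eigenvalues, and likewise for the symbols. Hence
\begin{equation}\label{eq:W}
n_+(C_\frm-\lambda)=n_-(T_n(W)),\qquad n_+(\hC^\alpha-\lambda)=n_-(W(\alpha)).
\end{equation}
Take $\beta$ from Lemma \ref{lem:dist}. After multiplying it by the polynomial with conjugate coefficients, and doubling $p$, we may assume that it is real. Since $W^{-1}=\hS^{-1}+\Phi(\lambda-\hC)^{-1}\Phi^*$, we have $\|W^{-1}\|\lesssim|\beta|^{-1}\lesssim|\beta|^{-2}$, where $\beta$ stands for $\beta(e^{\iu\alpha})$.

Apply Lemma \ref{lem:symbol}(iii) with $k=2p+1$. Let $\Hc_1\subset\Hc$ be a finite-dimensional subspace, with a real orthonormal basis, that contains the ranges of $Q^*$ and of the coefficients of $\Sigma_1$. Write $W$ in blocks with respect to $\Hc_1\oplus\Hc_1^\perp$. The blocks $W_{21}$ and $W_{22}\geq c$ are of class $C^k$ and do not depend on $\lambda$. With $X=W_{22}^{-1}W_{21}$ and $a=W_{11}-W_{12}X$, we have
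\begin{equation}\label{eq:schur}
\langle W(v,z),(v,z)\rangle=\langle av,v\rangle+\langle W_{22}(z+Xv),z+Xv\rangle .
\end{equation}
Thus $n_-(a)=n_-(W)$ and $\|a^{-1}\|\lesssim|\beta|^{-2}$. Moreover $a=A-\lambda^{-1}Q^*Q+L\Sigma_1$, where $A$ is of class $C^k$ and does not depend on $\lambda$.

Given $\eps>0$, there are trigonometric polynomials $\tilde A$ and $\tilde X$, of a degree $\nu$ independent of $\lambda$, such that
\[
\|A-\tilde A\|\leq\eps|\beta|^2,\qquad\|X-\tilde X\|\leq\eps|\beta|^2 .
\]
Indeed, on the unit circle the map $u\mapsto(u(z)-u(z_0))/(z-z_0)$ is bounded from $C^j$ to $C^{j-1}$, uniformly in $z_0$. So $A$ and $X$ are each the sum of a polynomial of degree less than $2p$ and $\beta^2$ times a function that is bounded in $C^1$. We approximate this last function by a Fej\'er mean. As $|\beta|$ is even in $\alpha$, we may take $\tilde A$ Hermitian with real coefficients.

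Put $a_\pm=\tilde A-\lambda^{-1}Q^*Q+L\Sigma_1\pm2\eps|\beta|^2$. If $\eps$ is small enough, independently of $\lambda$, then
\[
a_-\leq a,\qquad a+\|W_{22}\|\,\|X-\tilde X\|^2\leq a_+,\qquad \|a_\pm-a\|\,\|a^{-1}\|<1
\]
almost everywhere. In particular, $a_\pm$ are invertible and have the same inertia as $a$ almost everywhere. By \eqref{eq:schur}, $n_-(T_n(W))\leq n_-(T_n(a_-))$. For a lower bound, let $v$ be a sequence supported in $\{\nu,\dots,n-1-\nu\}$, and let $z$ be its convolution with the coefficients of $-\tilde X$. Then $(v,z)$ is supported in $I$, and \eqref{eq:schur} gives $n_-(T_n(W))\geq n_-(T_{n-2\nu}(a_+))$. (The case $n\leq2\nu$ is trivial.) Lemma \ref{lem:pencil}, \eqref{eq:W} and \eqref{eq:E} complete the proof.
\end{proof}

\subsection{Uniform convergence}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $d\in\{1,2,3\}$ and let $J\subset[0,\infty)$ be a closed set that contains no flat frequency. There is a constant $K$ such that, for every box $I$ of width $r$,
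\[
\sup_{\omega\in J}\bigl|\Nc_\frm(\omega)-\Nc(\omega)\bigr|\leq\frac Kr .
\]
If $d\geq2$, the supremum is at most $K\per(I)/|I|$ for every finite set $I$, and at most $K\log r/r$ for the ball $I_r$. If $D$ has no atoms, in particular if $N=1$, one may take $J=[0,\infty)$.
\end{thm}

\begin{proof}
For $\omega>\omega_*$ both distribution functions equal one. For $\omega\leq\omega_*$ we use \eqref{eq:E} and Propositions \ref{prop:23} and \ref{prop:1}, noting that $\per(I)\leq|I|/r$ for a box. For the ball, partition $I_r$ into maximal dyadic cubes. Those of side $2^j$ lie within distance $O(2^j)$ of the sphere, so there are $O((r/2^j)^{d-1})$ of them. Summing over $j$ gives $\per(I_r)\lesssim r^{d-1}\log r$.
\end{proof}

\section{Smooth test functions and optimality}\label{sec:smooth}

For smooth test functions we can remove both the logarithm and the restriction concerning flat bands. We also prove the lower bounds. Throughout this section, $I$ is a box or a ball of width $r$, and $\Pi$ is the projection onto sequences supported in $I$. For crystals with $N=1$, the upper bound on the trace in the next lemma is the comparison of \cite{AFJQU} mentioned above. The decay rates in its proof agree with those found in \cite{ABQU,AT}.

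\begin{lem}\label{lem:trace}
We have $C_\frm\leq C_\trm$ and
\[
|I|/r\lesssim\tr(C_\trm-C_\frm)\lesssim|I|/r,\qquad\|(1-\Pi)\Cf\Pi\|_{\mathrm{HS}}^2\lesssim|I|/r .
\]
If $d\geq2$, then $\tr\bigl[(C_\trm-C_\frm)^{1/2}\bigr]$ and the trace norm of $(1-\Pi)\Cf^{1/2}\Pi$ are also $\lesssim|I|/r$.
\end{lem}

\begin{proof}
We first estimate Fourier coefficients, for large $|m|$. By \eqref{eq:split}, $\|\Phi^m\|\lesssim|m|^{-3}$ if $d=2$, and $\Phi^m$ decays rapidly if $d=3$. If $d=1$, Lemma \ref{lem:symbol}(ii) gives
\[
\|\Phi'\|\lesssim|\alpha|^{-1}L^{-2},\qquad\|\Phi''\|\lesssim|\alpha|^{-2}L^{-2},\qquad\|\Phi(\alpha)-\Phi(-\alpha)\|\lesssim|\alpha|L
\]
near $0$. Split $\int\Phi'e^{\iu m\alpha}\dx\alpha$ at $|\alpha|=1/|m|$. Write $e^{\iu m\alpha}=1+O(|m\alpha|)$ in the inner part and integrate by parts in the outer part. This gives $\|\Phi^m\|\lesssim|m|^{-1}\log^{-2}|m|$.

If $d\geq2$, then near $0$ the lowest eigenvalue of $\hC^\alpha$ is simple, analytic in $(\alpha,\tau,\sigma)$ and comparable to $\sigma$. The other eigenvalues stay away from zero. So the derivatives of order $j\geq1$ of $(\hC^\alpha)^{1/2}$ are $O(|\alpha|^{1/2-j})$. By a dyadic decomposition, its Fourier coefficients are $O(|m|^{-d-1/2})$.

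For summable sequences $\psi$ in $\Hc$, put $\mathcal E(\psi)=\sum_{m,n}\langle S^{m-n}\psi_n,\psi_m\rangle\geq c\|\psi\|^2$. Let $v$ be supported in $I$ and put $\varphi^v=T_\Lambda(\Phi)v$, so that $T_\Lambda(\hS)\varphi^v=Q^*v$ and $\mathcal E(\varphi^v)=\langle C_\trm v,v\rangle$. By \eqref{eq:Cf}, $\langle C_\frm v,v\rangle$ is the maximum of $2\operatorname{Re}\langle Q\varphi,v\rangle-\mathcal E(\varphi)$ over $\varphi$ supported in $I$. Completing the square, we obtain
\begin{equation}\label{eq:min}
\langle(C_\trm-C_\frm)v,v\rangle=\min_{\varphi=\Pi\varphi}\mathcal E(\varphi^v-\varphi)\geq c\|(1-\Pi)\varphi^v\|^2 .
\end{equation}

Let $v$ be a standard basis vector in a cell at distance $\ell$ from $\Lambda\setminus I$. We take $\varphi=\Pi\varphi^v$ in \eqref{eq:min} and use $\|S^m\|\lesssim(1+|m|)^{-1}$. This yields
\[
\langle(C_\trm-C_\frm)v,v\rangle\lesssim\sum_{|m|_\infty,|n|_\infty\geq\ell}\frac{\|\Phi^m\|\|\Phi^n\|}{1+|m-n|}\lesssim
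\begin{cases}\ell^{-1}\log^{-3}(1+\ell),&d=1,\\ \ell^{-3},&d\geq2.\end{cases}
\]
The same bounds hold for $\|(1-\Pi)\Cf v\|^2$ and, if $d\geq2$, for $\|(1-\Pi)\Cf^{1/2}v\|^2$. At most $O(t|I|/r)$ cells have $\ell\leq t$. So the sum over $I$ of any decreasing summable function of $\ell$ is $O(|I|/r)$. All the upper bounds follow, since the trace norm of a matrix is at most the sum of the norms of its columns.

For the lower bound, let $j$ be the direction of the shortest side if $I$ is a box, and any direction otherwise. The matrix $\hC^\alpha$ depends on $\alpha_j$, because it is singular only at $\alpha=0$. Hence there is a fixed $n\in\Lambda$ with $n_j\neq0$ and $\Phi^n\neq0$. Each progression $m+\Z n$ contains $O(r)$ points of $I$. So at least $c|I|/r$ cells $m\in I$ have $m+n\notin I$. By \eqref{eq:min}, each of them contributes at least $c\|\Phi^n\|^2$ to the trace.
\end{proof}

The passage to test functions uses Berezin's convexity inequality, in the manner of Laptev and Safarov \cite{LS}.

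\begin{thm}\label{thm:smooth}
Let $d\in\{1,2,3\}$. There are constants $c,K>0$ such that, for every box or ball of width $r$ and every $F\in C^2([0,\omega_*])$,
\[
\Bigl|\int F\,(D_\frm-D)\dx\omega\Bigr|\leq\frac Kr\bigl(\|F'\|_\infty+\|F''\|_\infty\bigr).
\]
Moreover,
\[
\int\omega^2\,(D-D_\frm)\dx\omega\geq\frac cr\qquad\text{and}\qquad\sup_{\omega\geq0}\bigl|\Nc_\frm(\omega)-\Nc(\omega)\bigr|\geq\frac cr .
\]
\end{thm}

\begin{proof}
For a continuous function $\psi$ on $[0,\omega_*^2]$, put
\[
\Delta_1(\psi)=\tr\psi(C_\trm)-\tr\psi(C_\frm),\qquad\Delta_2(\psi)=\tr\psi(C_\trm)-\tr\bigl(\Pi\psi(\Cf)\Pi\bigr).
\]
If $\psi(\lambda)=F(\sqrt\lambda)$, then $N|I|\int F\,(D_\frm-D)\dx\omega=\Delta_2(\psi)-\Delta_1(\psi)$. We have $\Delta_1(\psi)\geq0$ for increasing $\psi$, since $C_\frm\leq C_\trm$. We have $\Delta_2(\psi)\geq0$ for concave $\psi$, by Jensen's inequality for the spectral measures of $\Cf$ in the eigenvectors of $C_\trm$. We normalise $F$ so that $F(0)=0$ and $\|F'\|_\infty+\|F''\|_\infty\leq1$.

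Let $d\geq2$. The functions $(1+\omega_*)\sqrt\lambda\pm\psi(\lambda)$ are increasing and concave. Hence $|\Delta_i(\psi)|\leq(1+\omega_*)\Delta_i(\sqrt\lambda)$. The triangle inequality for the trace norm $\|\cdot\|_1$ gives
\[
\Delta_1(\sqrt\lambda)\leq\tr\bigl[(C_\trm-C_\frm)^{1/2}\bigr],\qquad
\Delta_2(\sqrt\lambda)=\|\Cf^{1/2}\Pi\|_1-\|\Pi\Cf^{1/2}\Pi\|_1\leq\|(1-\Pi)\Cf^{1/2}\Pi\|_1,
\]
and Lemma \ref{lem:trace} applies.

Let $d=1$. With a fixed cut-off, split $F$ into a part supported in an interval $[0,\omega_0]$ that contains no flat frequency and a part that vanishes near $0$. The first part is handled by Theorem \ref{thm:main} and an integration by parts. For the second part, $\psi$ is bounded in $C^2$. Comparing with $\lambda$ and $-\lambda^2$ as above, we get
\[
|\Delta_1(\psi)|\lesssim\Delta_1(\lambda)=\tr(C_\trm-C_\frm),\qquad|\Delta_2(\psi)|\lesssim\Delta_2(-\lambda^2)=\|(1-\Pi)\Cf\Pi\|_{\mathrm{HS}}^2,
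\]
and Lemma \ref{lem:trace} applies again.

Finally, $\Delta_2(\lambda)=0$ in every dimension, so
\[
\frac{\tr(C_\trm-C_\frm)}{N|I|}=\int\omega^2(D-D_\frm)\dx\omega=\int_0^{\omega_*}2\omega\,(\Nc_\frm-\Nc)\dx\omega .
\]
Both lower bounds now follow from Lemma \ref{lem:trace}.
\end{proof}

\section{Pointwise convergence and edge modes}\label{sec:pointwise}

A uniform bound on the counting function locates individual frequencies. Let $\varpi(s)=\inf\{\omega\geq0:\Nc(\omega)\geq s\}$ for $s\leq1$, and $\varpi(s)=\varpi(1)$ for $s>1$. The use of this quantile function for eigenvalue asymptotics follows \cite{BBM}.

\begin{cor}
Suppose that $D$ has no atoms. With $K$ as in Theorem \ref{thm:main}, let $\eps=K/r$ if $I$ is a box of width $r$, and $\eps=K\log r/r$ if $d\geq2$ and $I=I_r$.
\begin{itemize}
\item[(i)] For every $j$, we have $\varpi\bigl(\frac j{N|I|}-\eps\bigr)\leq\omega_j\leq\varpi\bigl(\frac j{N|I|}+\eps\bigr)$.
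\item[(ii)] The masses that $D_\frm$ and $D$ give to any interval differ by at most $2\eps$. In particular, a band gap contains $O(r^{d-1})$ frequencies of an array with $r$ cells on each side, and a bounded number for a chain.
\item[(iii)] If $d=1$ and $\alpha\neq0$, then $\min_j|\omega_j-\widehat\omega_k(\alpha)|\leq K_\alpha/r$ for every $k$, where $K_\alpha$ does not depend on $r$.
\end{itemize}
\end{cor}

\begin{proof}
Parts (i) and (ii) restate Theorem \ref{thm:main}, together with the bound $C_\frm\leq C_\trm\leq\varpi(1)^2$. For (iii), $\widehat\omega_k$ is Lipschitz near $\alpha$. So for small $\delta$, the $\delta$-neighbourhood of $\widehat\omega_k(\alpha)$ has $D$-mass at least $c_\alpha\delta$. By (ii), it contains some $\omega_j$ once $c_\alpha\delta>2\eps$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that the boundary of a chain or of a box-shaped array displaces only a bounded number of modes per boundary cell, at every frequency away from flat bands, despite the long range of the coupling. The proofs also apply to resonators with different positive material parameters, repeated periodically. It suffices to multiply $Q$ by a positive diagonal matrix.

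Two questions remain open. First, for discs and balls, our uniform upper bound exceeds the lower bound by a factor $\log r$. This factor comes from cutting a curved region into cubes, as in Courant's remainder estimate for Weyl's law. For the Laplacian on smooth domains it was removed by Seeley \cite{Seeley}. We expect it to be removable here too, but have proved this only for smooth test functions. Second, Theorem \ref{thm:main} says nothing near a flat frequency, where only Theorem \ref{thm:smooth} applies. We do not know whether flat bands can occur when $N\geq2$ and the complement of the resonators is connected.

\begin{appendices}
\section{Regularity of the quasi-periodic symbol}\label{app:symbol}

\begin{proof}[Proof of Lemma \ref{lem:symbol}]
We use Ewald's method. Write $G(x)=\int_0^\infty(4\pi s)^{-3/2}e^{-|x|^2/4s}\dx s$; the regularisation inserts a factor $e^{-\eta^2s}$. The range $s<1$ contributes to $\hS^\alpha$ an entire function of $\alpha$. By Poisson summation, the range $s>1$ contributes the kernel, evaluated at the difference $x$ of two points,
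\[
c_\Lambda\sum_{q\in\Lambda^*}e^{\iu(\alpha+q)\cdot x}\int_1^\infty(4\pi s)^{(d-3)/2}e^{-s|\alpha+q|^2-|x_\perp|^2/4s}\dx s .
\]
Here $\Lambda^*$ is the dual lattice, $x_\perp$ is the component of $x$ orthogonal to $\Lambda$, and $c_\Lambda>0$. This is analytic for $\alpha\neq0$ in $Y^*$, and near $\alpha=0$ only the term $q=0$ is singular. Expand that term in powers of $|x_\perp|^2$. Up to an entire function, $\int_1^\infty s^{-\nu}e^{-sz}\dx s$ equals $(-1)^\nu z^{\nu-1}\log z/(\nu-1)!$ if $\nu$ is a positive integer, and $\Gamma(1-\nu)z^{\nu-1}$ otherwise. We find that $\hS^\alpha$ is the sum of an analytic function and the operator with kernel $c_0e^{\iu\alpha\cdot x}\Theta$, where $c_0>0$ and
\begin{equation}\label{eq:Theta}
\Theta=L(\alpha)\,\mathrm I_0(|\alpha||x_\perp|),\qquad\Theta=|\alpha|^{-1}\cosh(|\alpha||x_\perp|),\qquad\Theta=|\alpha|^{-2}
\end{equation}
for $d=1,2,3$ respectively, with $\mathrm I_0$ the modified Bessel function. These singularities are integrable, and dominated convergence gives $S_I=T_I(\hS)$.

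Let $\varphi$ be a finitely supported sequence in $\Hc$. In each cell, extend the potential generated by $\varphi_m$ alone from $\partial\Omega+m$ to an $H^1$ function supported in a fixed small neighbourhood of $\partial\Omega+m$. These neighbourhoods are disjoint, so the sum $u$ of the extensions satisfies $\|\nabla u\|_{L^2}\lesssim\|\varphi\|$. The pairing of $\varphi$ with $u$ equals $\|\varphi\|^2$. It is at most $\langle S_I\varphi,\varphi\rangle^{1/2}\|\nabla u\|_{L^2}$, because $\langle S_I\varphi,\varphi\rangle$ is the Dirichlet energy of the total potential. Thus $S_I\geq c$ for every $I$, and hence $\hS^\alpha\geq c$. This proves (i).

By \eqref{eq:Theta}, near $0$ we have $\hS^\alpha=\Sigma(\alpha,\tau)+\sigma^{-1}e_\alpha e_\alpha^*$. Here $\Sigma$ is analytic and Hermitian, and $e_\alpha\in\Hc$ represents the potential $\sqrt{c_0}\,e^{\iu\alpha\cdot x}$. Testing $\hS^\alpha\geq c$ on vectors orthogonal to $e_\alpha$ and letting $\alpha\to0$ shows that $\Sigma(0,0)\geq c$ on $e_0^\perp$. So $A=\Sigma+t_0e_\alpha e_\alpha^*$ is positive definite near the origin, for some large $t_0$. The Sherman--Morrison formula gives
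\[
(\hS^\alpha)^{-1}=A^{-1}-\frac{(1-t_0\sigma)A^{-1}e_\alpha e_\alpha^*A^{-1}}{\sigma+(1-t_0\sigma)e_\alpha^*A^{-1}e_\alpha},
\]
which is analytic in $(\alpha,\tau,\sigma)$. Its value at the origin is non-negative, with kernel spanned by $e_0$. Since $Q^*$ is injective and $e_0$ is a multiple of $Q^*(1,\dots,1)$, part (ii) follows.

For (iii), the operator that multiplies $L$ in \eqref{eq:Theta} is analytic in $\alpha$. Its Taylor coefficients have polynomial kernels, and hence finite rank. We take $\Sigma_1$ to be its Taylor polynomial of degree $k+1$ in the variable $\sin\alpha$. Then $\Sigma_0=\hS-L\Sigma_1$ is of class $C^k$, and both terms inherit the symmetries of $\hS$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dist}]
It suffices to find $\beta$ of bounded degree, since extra factors are at most $2$ in modulus.

Let $d\geq2$. The function $\det(\hC^\alpha-\lambda)$ is $O(g_\lambda(\alpha))$. It is analytic in $(\alpha,\lambda)$, provided that for $d=2$ we use polar coordinates near $\alpha=0$. For our values of $\lambda$ it vanishes on no open set of $\alpha$. By the Weierstrass preparation theorem, its modulus is locally comparable to that of a monic polynomial in a suitable coordinate. By compactness, there is an integer $k$ with $\int g_\lambda^{-1/k}\dx\alpha\lesssim1$. Put $\Xi(\alpha')=\int_{-\pi}^\pi g_\lambda(t,\alpha')^{-1/k}\dx t$.

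By Lemma \ref{lem:symbol}, $g_\lambda(\alpha)$ is a globally subanalytic function of $(\alpha,\lambda)\in[-\pi,\pi]^d\times[0,\omega_*^2]$. We use the uniform monotonicity theorem for such functions \cite{vdDM}: there is $p_0$ such that, for all $\alpha'$ and $\lambda$, some set $\mathcal Z$ of at most $p_0$ points, including $\pm\pi$, cuts $[-\pi,\pi]$ into intervals on which $g_\lambda(\cdot,\alpha')$ is monotone. If $\delta=\dist(t,\mathcal Z)$, then $g_\lambda(\cdot,\alpha')\leq g_\lambda(t,\alpha')$ on an interval of length $\delta$ next to $t$. Hence $\delta\leq\Xi(\alpha')g_\lambda(t,\alpha')^{1/k}$, and we take $\beta(z)=\prod_{\theta\in\mathcal Z}(z-e^{\iu\theta})^k$.

Let $d=1$. By Rellich's theorem \cite[Chapter II, \S6]{Kato}, the eigenvalues of the analytic Hermitian family $\hC^\alpha$ can be labelled as analytic functions on $(0,2\pi)$. A constant one stays at a fixed positive distance from $\lambda$. Let $\mu$ be a non-constant one.

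Consider the ring $\mathcal R$ of germs at $0^+$ of the form $\alpha^{-j}\Psi(\alpha,\alpha L,1/L)$, with $\Psi$ analytic at the origin. It is closed under differentiation. We can expand $\Psi(\alpha,\alpha L,1/L)=\sum_i\alpha^ip_i(L)$, where each $p_i$ is meromorphic at infinity and the terms after the $i$th sum to $O((\alpha L)^{i+1})$. The first non-zero term dominates. So the modulus of every non-zero germ lies between two powers of $\alpha$.

The function $\mu$ is algebraic over the fraction field of $\mathcal R$. Differentiating its minimal polynomial shows that $\mu'$ is algebraic too. Thus $\sum_ic_i(\mu')^i=0$ with $c_i\in\mathcal R$ and $c_0\neq0$. It follows that $|\mu'|$ is bounded below by a power of $\alpha$ near $0^+$. The same argument applies at $2\pi$. Hence $|\mu'|\gtrsim\dist(\alpha,\mathcal Z)^{k-1}$ for some $k$ and some finite set $\mathcal Z$ containing $0$ and $2\pi$. On each closed interval between consecutive points of $\mathcal Z$, let $\theta$ minimise $|\mu-\lambda|$. By monotonicity,
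\[
|\mu(\alpha)-\lambda|\geq|\mu(\alpha)-\mu(\theta)|\gtrsim|\alpha-\theta|^k
\]
on that interval. We take for $\beta$ the product of the factors $(z-e^{\iu\theta})^k$, over all the intervals and all non-constant $\mu$.
\end{proof}
\end{appendices}

\end{document}
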